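\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ve}{\epsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{On the gap boundaries of generalized Harper operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nenciu's estimates on the spectrum, the spectral edges and the gap boundaries
of generalized Harper operators are all deduced from one elementary
inequality: the squared distance from a point to the spectrum is almost
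midpoint concave in the magnetic field. No resolvents are used, and the
dependence on the length of the gap is improved.
\end{abstract}

\section{Introduction: the operators and the main results.}

A generalized Harper operator, in the sense of Nenciu \cite{nen}, acts in
$\ell^{2}(\bZ^{2})$ by
\begin{equation}\label{model}
(h_{\ve}\psi)(\bx)=\sum_{\by\in\bZ^{2}}e^{i\ve\phi(\bx,\by)}h(\bx,\by)\psi(\by),
\qquad \ve\in\bR .
\end{equation}
The matrix $h$ is Hermitian, and for some $C>0$ and $0<\beta\leq1$
\begin{equation}\label{decay}
|h(\bx,\by)|\leq Ce^{-\beta|\bx-\by|}.
\end{equation}
The phase $\phi$ is real and antisymmetric, and its flux
$$
F(\bx,\by,\bz)=\phi(\bx,\by)+\phi(\by,\bz)+\phi(\bz,\bx)
$$
is bounded in modulus by the area of the triangle with vertices
$\bx,\by,\bz$. In particular
\begin{equation}\label{flux}
|F(\bx,\by,\bz)|\leq\tfrac12|\bx-\by|\,|\by-\bz|.
\end{equation}
Summing (\ref{decay}) gives, for every $\bx$,
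\begin{equation}\label{moments}
\sum_{\by}|h(\bx,\by)|\leq H,\qquad
\sum_{\by}|\bx-\by|^{2}|h(\bx,\by)|\leq J,
\end{equation}
where $H=K_{0}C\beta^{-2}$, $J=K_{0}C\beta^{-4}\geq H$, and $K_{0}$ is an
absolute constant. By the Schur test $h_{\ve}$ is self-adjoint with
$\sigma(h_{\ve})\subset[-H,H]$. Throughout we write
$$
\Lambda=10^{4}HJ .
$$

Since $\phi$ may be unbounded even on neighbouring sites, $h_{\ve}$ need not
be norm continuous in $\ve$. Nenciu showed that its spectrum nevertheless
moves in a controlled way. We give a short, self-contained proof of his two
theorems.

\begin{theorem}\label{main}
There is an absolute constant $K$ for which the following hold.

i. For all $\ve,\eta\in\bR$ and all $E\in\sigma(h_{\ve})$,
\begin{equation}\label{half}
\dist(E,\sigma(h_{\eta}))\leq(\Lambda|\ve-\eta|)^{1/2}
\leq K\frac{C}{\beta^{3}}|\ve-\eta|^{1/2}.
\end{equation}

ii. For $0<|\ve-\eta|\leq1/2$, the upper edge
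$E_{+}(\ve)=\sup\sigma(h_{\ve})$ satisfies
\begin{equation}\label{edge}
|E_{+}(\ve)-E_{+}(\eta)|\leq
K\frac{C}{\beta^{4}}|\ve-\eta|\,\bigl|\ln|\ve-\eta|\bigr|.
\end{equation}
\end{theorem}

Next let $(a,b)$ be a gap of $\sigma(h_{\ve_{0}})$, with
$a,b\in\sigma(h_{\ve_{0}})$ and $b-a=4d>0$. If
$\Lambda|\ve-\ve_{0}|\leq d^{2}$, then by (\ref{half}) the Hausdorff distance
between $\sigma(h_{\ve})$ and $\sigma(h_{\ve_{0}})$ is at most $d$. Hence
$(a+d,b-d)$ lies in a gap $(E_{1}(\ve),E_{2}(\ve))$ of $\sigma(h_{\ve})$, and
\begin{equation}\label{apriori}
|E_{1}(\ve)-a|\leq d,\qquad |E_{2}(\ve)-b|\leq d .
\end{equation}

\begin{theorem}\label{gap}
Let $\tau=|\ve-\ve_{0}|$ and $j=1,2$. If $0<\Lambda\tau\leq d^{2}$, then
\begin{equation}\label{gapnew}
|E_{j}(\ve)-E_{j}(\ve_{0})|\leq
\frac{\Lambda\tau}{d}\Bigl(3+\ln\frac{d^{2}}{\Lambda\tau}\Bigr).
\end{equation}
In particular, with $m,M>0$ depending only on $C$ and $\beta$,
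\begin{equation}\label{gapold}
|E_{j}(\ve)-E_{j}(\ve_{0})|\leq M\tau\,(d^{-7}+d^{-5}|\ln\tau|)
\quad\text{for }0<\tau\leq md^{4}.
\end{equation}
\end{theorem}

Theorem \ref{main} is Theorem 1 of \cite{nen}, with $\beta^{-3}$ in place of
$\beta^{-6}$ in part i, and (\ref{gapold}) is Theorem 2 of \cite{nen}. The
sharper bound (\ref{gapnew}) holds up to $\Lambda\tau=d^{2}$, where it agrees
with (\ref{half}) within a factor $3$. For the Harper operator the exponent
$1/2$ is due to Avron, van Mouche and Simon \cite{ams}. For constant fields
the gap boundaries are Lipschitz, by work of Bellissard \cite{be} and Cornean
\cite{co}. Nenciu conjectured that the logarithm can always be removed; we do
not address that question.

The earlier proofs treat the three estimates by three separate arguments.
In \cite{nen}, both parts of Theorem \ref{main} use a family of cubes selected
according to a given approximate eigenvector. Cornean and Purice dispensed
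with that construction. They proved (\ref{half}) by patching local resolvents
with a partition of unity \cite{cp1}. Only a first moment of the kernel is
needed there, so the power $\beta^{-3}$ is implicit in their work. They proved
(\ref{edge}) by summing over all translates of a smooth cut-off and comparing
with an auxiliary truncated operator \cite{cp2}; this is the argument closest
to ours. (Both papers are written for integral operators.) Inner gaps take a
further step, in which a function of $h_{\ve}$ is shown to have the form
(\ref{model}) up to a small error. In \cite{nen,co} this requires Riesz
integrals, off-diagonal decay of the resolvent and magnetic perturbation
theory. In \cite{cp2} it is taken from the magnetic pseudodifferential
calculus.

We replace all three arguments by one. Fix $\lambda\in[-2H,2H]$ and put
\begin{equation}\label{D}
D_{\lambda}(\ve)=\dist(\lambda,\sigma(h_{\ve}))^{2}
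=\inf_{\|\psi\|=1}\|(h_{\ve}-\lambda)\psi\|^{2}.
\end{equation}
A direct computation with trial functions will show that
\begin{equation}\label{key}
D_{\lambda}(\ve+t)+D_{\lambda}(\ve-t)\leq2D_{\lambda}(\ve)+\Lambda|t|,
\qquad \ve,t\in\bR .
\end{equation}
Theorem \ref{main}i, Theorem \ref{main}ii and Theorem \ref{gap} follow by
placing $\lambda$ in the spectrum, above the spectrum, and in a gap.

Several of the ingredients are borrowed. The local gauge transformations come
from \cite{nen86,nen}, and the pairing of $t$ with $-t$ from \cite{nen}.
Summation over all translates of a cut-off is used in \cite{ams,co,cp2}, and
for lower norms of band matrices in \cite{ccl}. Reading gap boundaries from a
quadratic polynomial in the operator, with the resulting factor $1/d$, is the
method of Beckus and Bellissard \cite{bb}, following \cite{be}. That method,
fed with a bound of the type (\ref{edge}), would give (\ref{half}) only with a
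logarithmic loss. Our contribution is to work with the second difference of
$D_{\lambda}$ itself. It gives (\ref{half}) in one line, and it can be
estimated from a single Lipschitz bound on a family of unit vectors.

The logarithms come from the following variant of Nenciu's result on almost
convex functions \cite[Proposition 3]{nen}. We prove it by his doubling
argument, with positivity taking the place of boundedness.

\begin{proposition}\label{doubling}
Let $f:\bR\to[0,\infty)$ satisfy $f(u+t)+f(u-t)\leq2f(u)+\Lambda|t|$ for all
$u,t\in\bR$. If $u\neq v$ and $P\geq\max\{f(u),f(v),\Lambda|u-v|\}$, then
\begin{equation}\label{modulus}
|f(u)-f(v)|\leq\Lambda|u-v|\Bigl(\frac32+\ln\frac{P}{\Lambda|u-v|}\Bigr).
\end{equation}
\end{proposition}

\section{The proofs.}

{\em Proof of Theorem \ref{main}.}

To obtain (\ref{key}) we cut a trial function for $h_{\ve}$ off at distance
$L$ from a site $\bc$, pass to the gauge centred at $\bc$, and sum over $\bc$.
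The cut-off costs $1/L$ and the change of field costs $|t|L$, which dictates
the choice of $L$. For $t\neq0$ set
$$
L=|t|^{-1/2},\qquad G(\bx)=\max\{L-|\bx|,0\},\qquad g=G/\|G\|.
$$
Both errors are recorded in the unit vectors $w_{\bx\by}\in\ell^{2}(\bZ^{2})$
defined by
\begin{equation}\label{w}
w_{\bx\by}(\bc)=e^{itF(\bx,\by,\bc)}g(\by-\bc).
\end{equation}

\begin{lemma}\label{vectors}
For all $\bx,\by\in\bZ^{2}$,
$$
\|w_{\bx\by}-w_{\bx\bx}\|\leq26\,|t|^{1/2}|\bx-\by|.
$$
\end{lemma}

{\em Proof.} The left side is at most $2$ and vanishes for $\bx=\by$, so we
may assume $|t|\leq1$, that is, $L\geq1$. Note that
$w_{\bx\bx}=g(\bx-\cdot)$. Since $|\by-\bc|\leq L$ whenever
$g(\by-\bc)\neq0$, (\ref{flux}) gives
$$
\|w_{\bx\by}-g(\by-\cdot)\|\leq\tfrac12|t|L\,|\bx-\by|.
$$
The function $G(\by-\cdot)-G(\bx-\cdot)$ is bounded by $|\bx-\by|$ and is
nonzero at no more than $2(2L+1)^{2}\leq18L^{2}$ sites. Also $G\geq L/2$ on
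the square $[-L/3,L/3]^{2}$, which contains at least $L^{2}/9$ sites, so
$\|G\|\geq L^{2}/6$. Therefore
$$
\|g(\by-\cdot)-g(\bx-\cdot)\|\leq6\sqrt{18}\,L^{-1}|\bx-\by|.
$$
Add the two bounds and use $|t|L=L^{-1}=|t|^{1/2}$. \qed

\begin{lemma}\label{concave}
Inequality (\ref{key}) holds for every $\lambda\in[-2H,2H]$.
\end{lemma}

{\em Proof.} Let $t\neq0$ and $A=h_{\ve}-\lambda$. As $\phi(\bx,\bx)=0$, the
matrix of $h_{\ve+t}-\lambda$ is $e^{it\phi(\bx,\by)}A(\bx,\by)$. Take a
finitely supported unit vector $\psi$ and put
$$
\psi_{\bc}(\by)=e^{it\phi(\by,\bc)}g(\by-\bc)\psi(\by),\qquad
p_{\bx\by}=A(\bx,\by)\psi(\by).
$$
Then $\sum_{\bc}\|\psi_{\bc}\|^{2}=1$. Since
$\phi(\bx,\by)+\phi(\by,\bc)=\phi(\bx,\bc)+F(\bx,\by,\bc)$,
$$
\bigl((h_{\ve+t}-\lambda)\psi_{\bc}\bigr)(\bx)
=e^{it\phi(\bx,\bc)}\sum_{\by}p_{\bx\by}\,w_{\bx\by}(\bc).
$$
Applying (\ref{D}) to each $\psi_{\bc}$ and summing over $\bc$, we get
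$$
D_{\lambda}(\ve+t)\leq\sum_{\bc}\|(h_{\ve+t}-\lambda)\psi_{\bc}\|^{2}
=\sum_{\bx,\by,\bz}\overline{p_{\bx\by}}\,p_{\bx\bz}\,
\langle w_{\bx\by},w_{\bx\bz}\rangle ,
$$
where the scalar product is antilinear in its first entry. Replacing $t$ by
$-t$ leaves $g$ and $p_{\bx\by}$ unchanged and conjugates the vectors
(\ref{w}). We add the inequalities for $t$ and $-t$, and use the identity
$2\,\mathrm{Re}\langle w,w'\rangle=2-\|w-w'\|^{2}$ for unit vectors:
\begin{equation}\label{sum}
D_{\lambda}(\ve+t)+D_{\lambda}(\ve-t)\leq2\|A\psi\|^{2}
-\sum_{\bx,\by,\bz}\overline{p_{\bx\by}}\,p_{\bx\bz}\,
\|w_{\bx\by}-w_{\bx\bz}\|^{2}.
\end{equation}
By Lemma \ref{vectors} and the triangle inequality,
$$
\|w_{\bx\by}-w_{\bx\bz}\|^{2}\leq
2\cdot26^{2}\,|t|\,\bigl(|\bx-\by|^{2}+|\bx-\bz|^{2}\bigr).
$$
Let $B_{0}$ and $B_{2}$ have the symmetric matrices $|A(\bx,\by)|$ and
$|\bx-\by|^{2}|A(\bx,\by)|$. By (\ref{moments}) and the Schur test,
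$\|B_{0}\|\leq3H$ and $\|B_{2}\|\leq J$. So the last sum in (\ref{sum}) has
modulus at most
$$
4\cdot26^{2}\,|t|\,\bigl\langle B_{2}|\psi|,B_{0}|\psi|\bigr\rangle
\leq12\cdot26^{2}HJ\,|t|\leq\Lambda|t|.
$$
Finitely supported vectors are dense, so the infimum of $\|A\psi\|^{2}$ over
our $\psi$ is $D_{\lambda}(\ve)$. This gives (\ref{key}). \qed

\medskip
{\em End of proof of Theorem \ref{main}i.} Take $\lambda=E$ and $t=\eta-\ve$
in (\ref{key}). Since $D_{E}(\ve)=0$ and $D_{E}(\ve-t)\geq0$, we have
$D_{E}(\eta)\leq\Lambda|\ve-\eta|$. This is (\ref{half}), because
$\Lambda^{1/2}=100K_{0}C\beta^{-3}$. \qed

\medskip
{\em Proof of Theorem \ref{main}ii.} Take $\lambda=2H$. Then
$D_{\lambda}=(2H-E_{+})^{2}$ and $H\leq2H-E_{+}\leq3H$, so
$D_{\lambda}\leq9H^{2}\leq\Lambda$. Let $\tau=|\ve-\eta|\in(0,1/2]$.
Proposition \ref{doubling} with $f=D_{\lambda}$ and $P=\Lambda$ gives
$$
2H\,|E_{+}(\ve)-E_{+}(\eta)|\leq|D_{\lambda}(\ve)-D_{\lambda}(\eta)|
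\leq\Lambda\tau\bigl(\tfrac32+|\ln\tau|\bigr)\leq4\Lambda\tau|\ln\tau|.
$$
This is (\ref{edge}), because $\Lambda/H=10^{4}K_{0}C\beta^{-4}$. \qed

\medskip
{\em Proof of Proposition \ref{doubling}.} Put $t=v-u$ and
$q(s)=f(u)-f(u+s)$. Since $f\geq0$, we have $q\leq P$ everywhere. The
hypothesis at the point $u+s$, with increment $s$, reads
$$
q(s)\leq\tfrac12q(2s)+\tfrac12\Lambda|s|.
$$
Using this for $s=t,2t,\dots,2^{n-1}t$, we find for every integer $n\geq0$
$$
f(u)-f(v)=q(t)\leq2^{-n}q(2^{n}t)+\tfrac n2\Lambda|t|
\leq2^{-n}P+\tfrac n2\Lambda|t|.
$$
Let $R=P/(\Lambda|t|)\geq1$ and choose $n=\lceil\log_{2}R\rceil$. Then
$2^{-n}P\leq\Lambda|t|$ and $n\leq1+2\ln R$, so
$f(u)-f(v)\leq\Lambda|t|(\frac32+\ln R)$. Exchanging $u$ and $v$ gives
(\ref{modulus}). \qed

\medskip
{\em Proof of Theorem \ref{gap}.} Take $\lambda=a+d$. By (\ref{apriori}),
$$
0\leq\lambda-E_{1}(\ve)\leq2d\leq E_{2}(\ve)-\lambda .
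$$
Thus $D_{\lambda}(\ve)=(\lambda-E_{1}(\ve))^{2}\leq4d^{2}$, while
$D_{\lambda}(\ve_{0})=(\lambda-a)^{2}=d^{2}$. Proposition \ref{doubling} with
$f=D_{\lambda}$ and $P=4d^{2}$ gives
$$
d\,|E_{1}(\ve)-a|\leq|D_{\lambda}(\ve)-D_{\lambda}(\ve_{0})|
\leq\Lambda\tau\Bigl(\frac32+\ln\frac{4d^{2}}{\Lambda\tau}\Bigr).
$$
Since $a=E_{1}(\ve_{0})$ and $\ln4<3/2$, this proves (\ref{gapnew}) for $j=1$.
For $j=2$ use $\lambda=b-d$ in the same way.

Finally, $d\leq H$ and $d^{2}\leq\Lambda$. With $m=1/(\Lambda H^{2})$, the
condition $\tau\leq md^{4}$ therefore implies $\Lambda\tau\leq d^{2}$, and the
right side of (\ref{gapnew}) is at most
$$
\Lambda\tau d^{-1}(3+|\ln\tau|)\leq
\Lambda\tau\,(3H^{6}d^{-7}+H^{4}d^{-5}|\ln\tau|).
$$
This proves (\ref{gapold}). \qed

\medskip
{\em Remark.} Exponential decay was used only through (\ref{moments}). For any
Hermitian $h$ satisfying (\ref{moments}) with $0<H\leq J<\infty$, we have
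proved the first inequality in (\ref{half}), the bound (\ref{edge}) with
constant $2\cdot10^{4}J$, and the bound (\ref{gapnew}).

\end{document}
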